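\documentclass{article}

\usepackage{amsmath,amssymb,amsthm}
\newtheoremstyle{plain2}{\topsep}{\topsep}{\itshape}{}{\bfseries}{.}{.5em}
 {\thmnumber{(#2)}\thmname{ #1}\thmnote{ #3}}
\theoremstyle{plain2}
\newtheorem{teo}{Theorem}[section]
\newtheorem{prop}[teo]{Proposition}
\newtheorem{coro}[teo]{Corollary}
\newtheorem{lemma}[teo]{Lemma}
\newtheoremstyle{definition2}{\topsep}{\topsep}{}{}{\bfseries}{.}{.5em}
 {\thmnumber{(#2)}\thmname{ #1}\thmnote{ #3}}
\theoremstyle{definition2}
\newtheorem{example}[teo]{Example}
\newtheorem{rem}[teo]{Remark}

\def\R{\mathbb{R}}
\def\ep{\varepsilon}
\def\Kah{\mathcal{K}}
\def\Zah{\mathcal{Z}}
\DeclareMathOperator{\ind}{ind}

\title{\sc A universal threshold for multipulse phases in mixtures of condensates}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
We consider the positive radial solutions in $\R^N$, $N=2,3$, of
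\[
-\Delta U_i+U_i=U_i^3-\beta U_i\sum_{j\neq i}U_j^2,\qquad i=1,\dots,k,
\]
with $k\geq3$. The pattern of a solution is the list of the components that are, in turn, the largest one as the radius grows. Terracini and Verzini obtained pulses in any assigned order when $\beta$ exceeds an unspecified bound depending on that order. We prove that all patterns occur as soon as $\beta\geq3/2$ if $N=3$, and $\beta\geq4$ if $N=2$, whatever the number of components and of pulses. The solutions lie on continua that reach the segregated states as $\beta\to+\infty$. We also show that the threshold cannot be lowered to the value $1$ known for two components: some patterns do not occur for $\beta$ slightly above $1$.
\end{abstract}

\section{Introduction}

This paper deals with the radial solutions of
\begin{equation}\label{eq:sys}
\left\{
\begin{array}{l}
-\Delta U_i+U_i=U_i^3-\beta U_i\sum_{j\neq i}U_j^2,\qquad i=1,\dots,k,\smallskip\\
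U_i\in H^1(\R^N),\quad U_i>0,
\end{array}
\right.
\end{equation}
where $N=2,3$ and $k\geq3$, and with their relation to the nodal solutions of
\begin{equation}\label{eq:sing}
-\Delta W+W=W^3,\qquad W\in H^1(\R^N).
\end{equation}
For each $h$, equation \eqref{eq:sing} has radial solutions of least energy among those with $h$ bumps \cite{bw}. Distribute the bumps among the $k$ components through a surjective map $\sigma$, so that adjacent bumps go to different components. Terracini and Verzini \cite{tv} proved that \eqref{eq:sys} has a solution close to one of the resulting segregated states, provided $\beta>\bar\beta$. Their $\bar\beta$ comes from a compactness argument and depends on $k$, $h$ and $\sigma$. Hence their theorem does not tell which arrangements exist at a given $\beta$, nor whether infinitely many of them exist at the same $\beta$.

For two components more is known. Wei and Weth \cite{ww}, working in a ball, showed that the number of sign changes of $U_1-U_2$ can be prescribed for \emph{every} $\beta\geq1$. The analogous problem for $k$ components is to prescribe the sequence of the components that are successively the largest one. We call this sequence the \emph{pattern} of the solution. Two questions arise: is there a single threshold above which all patterns occur, and is it equal to $1$?

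We answer yes to the first question and no to the second. All patterns occur for $\beta\geq3/2$ when $N=3$, and for $\beta\geq4$ when $N=2$, for every $k$ (Theorem \ref{teo:main}). As $\beta\to+\infty$, the solutions with a given pattern converge to the corresponding segregated states (Theorem \ref{teo:main2}). On the other hand, for each $k\geq3$ some patterns are missing in a whole interval $1\leq\beta\leq1+\eta$ (Theorem \ref{teo:main3}). We do not determine the exact threshold.

The proof is by continuation from $\beta=+\infty$. Along a branch, a pulse can appear or disappear only at a radius where three components are equal. The main point of the paper is that such triple points do not exist in the above ranges (Proposition \ref{prop:triple}).

System \eqref{eq:sys} describes standing waves in a mixture of $k$ Bose--Einstein condensates, with attraction within each species and repulsion between different ones; see \cite{tv} and its references. In this language, a moderate repulsion already supports every arrangement of the majority phases in concentric shells.

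For $k=2$, Bartsch, Dancer and Wang \cite{bdw} used the zeros of a weighted difference of the components as an invariant of global branches and as a source of a priori bounds; see also \cite{q}, and \cite{dww} for the role of the value $\beta=1$. We follow their general strategy, with a different invariant. For $k\geq3$, partially synchronized branches were found in \cite{btw}. The closest result at fixed coupling is due to Li and Wang \cite{lw}. For $\beta\geq1$, in bounded radial domains, they obtain infinite sequences of solutions with upper and lower bounds on the numbers of zeros of the differences $U_i-U_j$. The order of the pulses is not prescribed there, and it cannot be recovered from these numbers (Remark \ref{rem:finale}). Perturbative constructions for large $\beta$ are given in \cite{cs} for two condensates, and in \cite{lt} for Lotka--Volterra systems with any labelling of the shells. Our computation of the index at large $\beta$ deforms the system into one whose interaction terms cancel, and then uses the idea of Dancer and Du \cite{dd}.

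\section{Preliminaries and main results}

Throughout, $\beta\geq1$, $c=N-1$ and $b=1+\beta$. All functions are radial and are written as functions of the radius $r$; intervals are identified with annuli. A \emph{solution} is a radial solution $U=(U_1,\dots,U_k)$ of \eqref{eq:sys}. It is smooth, and $U$, $U'$ decay exponentially. The letters $C$ and $\kappa$ denote positive constants. With
\[
V=1+\beta|U|^2,\qquad Q_i=V-bU_i^2,
\]
we have
\begin{equation}\label{eq:diff}
\Delta U_i=Q_iU_i,\qquad
\Delta(U_i-U_j)=\left[V-b(U_i^2+U_iU_j+U_j^2)\right](U_i-U_j).
\end{equation}
We say that $U_i$ \emph{leads} at $r$ if $U_i(r)>U_j(r)$ for all $j\neq i$.

\begin{lemma}\label{lem:base}
Let $U$ be a solution.
\begin{enumerate}
\item $Q_i\geq1$ wherever $U_i$ does not lead. At a maximum point of $U_i$, it leads and $U_i\geq1$.
\item For $i\neq j$, the function $U_i-U_j$ does not vanish at $0$ and has only simple zeros. It has no zeros in $[R,\infty)$ if $2b|U|^2<1$ there.
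\end{enumerate}
\end{lemma}
\begin{proof}
The first statement follows from $Q_i=1+\beta\sum_{j\neq i}U_j^2-U_i^2$, since $Q_i\leq0$ at a maximum. In particular $U_i\not\equiv U_j$. The second follows from \eqref{eq:diff}, by uniqueness for the Cauchy problem and the maximum principle.
\end{proof}

Consequently there are unique radii $0=r_0<r_1<\dots<r_h=\infty$ and a unique surjective map
\begin{equation}\label{eq:sigma}
\sigma:\{1,\dots,h\}\to\{1,\dots,k\},\qquad\sigma(l+1)\neq\sigma(l),
\end{equation}
such that $U_{\sigma(l)}$ leads on $(r_{l-1},r_l)$ for each $l$. Any surjective map as in \eqref{eq:sigma} is called a \emph{pattern} of length $h$, and we say that $U$ \emph{has pattern} $\sigma$. These maps are exactly the ones admitted in \cite{tv}.

Let $\Kah_h$ be the set of all radial solutions $W$ of \eqref{eq:sing} with $W(0)>0$ and exactly $h-1$ zeros $z_1<\dots<z_{h-1}$. We denote by $w_1,\dots,w_h\geq0$ the bumps of $|W|$, ordered from the origin, and we define the segregated state $W^\sigma$ by
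\[
W^\sigma_i=\sum_{\sigma(l)=i}w_l,\qquad i=1,\dots,k.
\]

\begin{example}
Let $k=3$ and $\sigma=(1,2,1,3,2)$. A solution has pattern $\sigma$ if $U_1$ is the largest component in a ball, then $U_2$, $U_1$, $U_3$ are the largest in three successive annuli, and $U_2$ is the largest outside. Here $W^\sigma=(w_1+w_3,\,w_2+w_5,\,w_4)$.
\end{example}

The radial energy
\[
E=\frac12|U'|^2-\frac12|U|^2+\frac14\sum_iU_i^4-\frac\beta2\sum_{i<j}U_i^2U_j^2
\]
satisfies $E'=-c|U'|^2/r$. Therefore $E>0$, which gives $\max_iU_i(0)>\sqrt2$, and
\begin{equation}\label{eq:osc}
|U(s)-U(r)|^2\leq E(r)\,(s^2-r^2)\qquad\text{for }0\leq r\leq s.
\end{equation}
Direct differentiation gives two identities of Pohozaev type:
\begin{align}
\Big(r^NE+\frac N4r^c\,U\cdot U'\Big)'&=\frac{r^c}4\left[(4-N)|U'|^2-N|U|^2\right],\label{eq:poh1}\\
\Big(rE+\frac14U\cdot U'+\frac{c|U|^2}{8r}\Big)'&=-\Big(c-\frac34\Big)|U'|^2-\Big(\frac14+\frac c{8r^2}\Big)|U|^2.\label{eq:poh2}
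\end{align}
We shall use the Keller--Osserman estimate: if $v\geq0$ and $\Delta v\geq\lambda v^3$ in a ball of radius $\rho$, with $\lambda>0$, then $v\leq C/(\rho\sqrt\lambda)$ at its center. We also need some classical facts on shooting, for which we refer to \cite{mtw} and \cite[Section 2]{tang}.

\begin{prop}\label{prop:shoot}
For $\alpha>0$ let $v_\alpha$ be the regular radial solution of $-\Delta v+v=v^3$ with $v_\alpha(0)=\alpha$, and let $\Zah(\alpha)$ be the number of its zeros.
\begin{enumerate}
\item $\Zah(\alpha)$ is finite, vanishes for small $\alpha$, and tends to infinity with $\alpha$.
\item If $v_\alpha$ does not tend to $0$ at infinity, then $\Zah$ is constant near $\alpha$.
\item If $v_\alpha$ tends to $0$, then $\Zah(\alpha)\leq\Zah(a)\leq\Zah(\alpha)+1$ for $a$ near $\alpha$.
\end{enumerate}
\end{prop}

We work in the Banach space $X$ of the continuous radial functions with $\|v\|=\sup e^{r/2}|v(r)|<\infty$. Products of copies of $X$ carry the maximum norm. For bounded $a\geq0$ we put $G_a=(-\Delta+1+a)^{-1}$, and $G=G_0$. By comparison,
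\begin{equation}\label{eq:green}
|f|\leq e^{-3r/4}\quad\implies\quad|G_af|\leq G|f|\leq3e^{-3r/4}.
\end{equation}
Together with local elliptic estimates, this shows that all the nonlinear maps built below from these operators are completely continuous. The solutions are the fixed points, with no zero component, of
\[
T_\beta:X^k\to X^k,\qquad T_\beta(U)_i=G_{\beta\sum_{j\neq i}U_j^2}\,(U_i^+)^3.
\]
If $\Sigma$ is a compact and relatively open subset of the fixed point set of a map $T$, we write $\ind(T,\Sigma)$ for its Leray--Schauder index. Its properties, including commutativity, can be found in \cite{gd}.

Finally, let
\[
\beta^*=\frac32\quad\text{if }N=3,\qquad\beta^*=4\quad\text{if }N=2.
\]
We can now state the results.

\begin{teo}\label{teo:main}
For every $k\geq3$, every pattern $\sigma$ and every $\beta\geq\beta^*$, system \eqref{eq:sys} has a solution with pattern $\sigma$. Moreover, there is a connected set of pairs $(\beta,U)\in[\beta^*,\infty)\times X^k$, where $U$ is a solution with pattern $\sigma$, whose projection on the first factor is $[\beta^*,\infty)$.
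\end{teo}

\begin{teo}\label{teo:main2}
Let $\beta_n\to+\infty$, and let $U^n$ be any corresponding solutions with a fixed pattern $\sigma$ of length $h$. Then a subsequence converges, in $X^k$ and in $H^1$, to $W^\sigma$ for some $W\in\Kah_h$.
\end{teo}

\begin{teo}\label{teo:main3}
For every $k\geq3$ there exist $\eta>0$ and an integer $m$ such that, if $1\leq\beta\leq1+\eta$, no solution has a pattern beginning with
\[
1,\,3,\,\underbrace{1,2,\,1,2,\,\dots,\,1,2}_{m\text{ pairs}}.
\]
\end{teo}

For $N=3$ the set $\Kah_h$ is a single point, by Tang's theorem \cite{tang}. Thus the limit in Theorem \ref{teo:main2} is exactly the state considered in \cite{tv}. Our proofs use neither uniqueness nor nondegeneracy of $W$, and for $N=2$ we do not claim that $W$ has least energy in $\Kah_h$.

\section{Estimates for any pattern and $\beta$ finite}

We first compare three components, say $U_1,U_2,U_3$. By \eqref{eq:diff}, the Wronskian
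\[
D=r^c\left[(U_1-U_3)(U_2-U_3)'-(U_2-U_3)(U_1-U_3)'\right]
\]
vanishes at $0$ and at infinity, and
\begin{equation}\label{eq:vander}
D'=b\,r^c\,(U_1+U_2+U_3)(U_1-U_2)(U_1-U_3)(U_2-U_3).
\end{equation}

\begin{lemma}\label{lem:three}
Let $U_1>U_2>U_3$ on a bounded interval $(a,a')$, and $U_2(a')=U_3(a')$. Then $a>0$ and $U_2(a)\neq U_3(a)$.
\end{lemma}
\begin{proof}
Otherwise $D(a)\geq0\geq D(a')$, while $D'>0$ on $(a,a')$.
\end{proof}

Next we consider two components, say $U_1,U_2$, and set
\[
x=U_1+U_2,\qquad\psi=\frac{U_1-U_2}{x}\in(-1,1),\qquad q=-\frac{rx'}x.
\]
Then $\Delta x=Qx$, where
\begin{equation}\label{eq:Q}
Q=V-\frac b4x^2(1+3\psi^2)=1+\beta\sum_{j\geq3}U_j^2+\frac{x^2}4\left[(\beta-1)-(\beta+3)\psi^2\right].
\end{equation}
In particular $-x^2\leq Q\leq V$. Furthermore
\begin{equation}\label{eq:qpsi}
rq'=q^2+(1-c)q-r^2Q,\qquad(r^cx^2\psi')'=-\frac b2r^cx^4\psi(1-\psi^2).
\end{equation}
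The other components do not appear in the equation for $\psi$, and they only increase $Q$. This is why our threshold does not depend on $k$.

\begin{lemma}\label{lem:q}
Let $\beta\geq\beta^*$. If $q(r_*)=c/3$ and $|\psi(r_*)|\leq1/3$, then $q'(r_*)<0$.
\end{lemma}
\begin{proof}
By \eqref{eq:Q}, at $r_*$ we have
\begin{equation}\label{eq:Qlow}
Q\geq1+\beta\sum_{j\geq3}U_j^2+\frac{2\beta-3}9\,x^2>0.
\end{equation}
If $N=3$, then $r_*q'=-2/9-r_*^2Q<0$, as required.

Let $N=2$, so that $\beta\geq4$ and $r_*q'=1/9-r_*^2Q$. Assume by contradiction that $r_*^2Q\leq1/9$. At $r_*$ we have $V\leq1+\beta\sum_{j\geq3}U_j^2+\frac59\beta x^2\leq4Q$, by \eqref{eq:Qlow}. Hence the functions $\mu=r\sqrt V$ and $Y=r^2x^2$ satisfy
\[
\mu(r_*)\leq\frac23,\qquad Y(r_*)\leq\frac15.
\]
We put $q_i=-rU_i'/U_i$, and recall that $r^2\Delta=(r\partial_r)^2$.

\emph{Step 1: $K:=\max_i|q_i(r_*)|\leq2$.} Suppose that $K=|q_j(r_*)|>2$. We use the variable $t=\pm K\log(r/r_*)$, with the sign for which $\dot U_j=-U_j$ at $t=0$. The functions $g_i=U_i/U_i(r_*)$ satisfy $\ddot g_i\leq K^{-2}\mu^2g_i$ and $\dot g_i(0)\leq1$. Thus $g_i<e^t$ for all $i$ and small $t>0$. As long as these inequalities hold,
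\[
K^{-2}\mu^2\leq\frac19e^{3t},\qquad\text{and hence}\qquad g_i\leq1+t+\frac{e^{4t}-1-4t}{144}.
\]
The quotient $(e^{4t}-1-4t)/(e^t-1-t)$ is increasing, as the power series show, and is less than $115$ at $t=5/4$. So the inequalities persist on $(0,5/4]$. There $p=\dot g_j/g_j$ satisfies $\dot p+p^2\leq e^{3t}/9$, with $p(0)=-1$. We multiply by $\zeta^2$, where $\zeta=1-4t/5$, and integrate by parts, obtaining
\[
1\leq\int_0^{5/4}\Big(\dot\zeta^2+\frac19e^{3t}\zeta^2\Big)dt\leq\frac45+\frac{1.46}9<1,
\]
a contradiction.

\emph{Step 2: $\mu<1$ on $(0,r_*]$.} From now on $t=\log(r_*/r)\geq0$, so that $\dot q_i=r^2Q_i-q_i^2$. The locally Lipschitz function $\gamma=\max\{0,q_1,\dots,q_k\}$ satisfies, almost everywhere,
\[
\dot\gamma\leq\mu^2-\gamma^2,\qquad\dot\mu\leq(\gamma-1)\mu,\qquad
\frac d{dt}\left[(\gamma+1)\mu\right]\leq\mu(\mu^2-1).
\]
By Step 1, $(\gamma+1)\mu\leq2$ at $t=0$. This remains true as long as $\mu\leq1$, and it gives $\dot\mu\leq2(1-\mu)$. Hence $\mu$ never reaches $1$.

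\emph{Step 3.} We have $\dot q=r^2Q-q^2$, with $-Y\leq r^2Q\leq\mu^2<1$, and $\dot Y=2(q-1)Y$. Thus $q<1$ and $Y\leq1/5$ for all $t\geq0$. At $t=0$ we have $q>Y$, and wherever $q=Y$,
\[
\dot q-\dot Y\geq Y(1-3Y)>0.
\]
So $q>Y$ on $(0,r_*]$. This is impossible, because $q/Y\to-Q(0)/(2x(0)^2)\leq1/2$ as $r\to0$.
\end{proof}

\begin{lemma}\label{lem:lock}
Let $\beta\geq\beta^*$ and $i\neq j$. If $(U_i/U_j)'$ vanishes at some $\rho>0$, then $U_i(\rho)/U_j(\rho)\notin[1/2,2]$.
\end{lemma}
\begin{proof}
Otherwise, taking $(i,j)=(1,2)$, we have $\psi'(\rho)=0$ and $|\psi(\rho)|\leq1/3$. As in the Sonin--P\'olya theorem, consider
\[
H=\frac{\psi'^2}{bx^2}+\frac{\psi^2}2-\frac{\psi^4}4.\qquad\text{By \eqref{eq:qpsi},}\qquad
H'=\frac{2(3q-c)}{b\,r\,x^2}\,\psi'^2.
\]
Wherever $H\leq H(\rho)$ we have $|\psi|\leq1/3$.

Suppose that $q(\rho)>c/3$. Since $q(0)=0$, there is a largest $r_*<\rho$ with $q(r_*)=c/3$. Then $H(r_*)\leq H(\rho)$ and $q'(r_*)\geq0$, against Lemma \ref{lem:q}.

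Suppose that $q(\rho)\leq c/3$. To the right of $\rho$, the function $H$ does not increase as long as $q\leq c/3$. Hence Lemma \ref{lem:q} prevents $q$ from ever exceeding $c/3$. Then $r^{c/3}x$ is nondecreasing on $[\rho,\infty)$, against the exponential decay.
\end{proof}

\begin{prop}\label{prop:triple}
If $\beta\geq\beta^*$, no three components of a solution are equal at the same radius.
\end{prop}
\begin{proof}
Let $U_1=U_2=U_3$ at $\bar r$. By Lemma \ref{lem:base}, $\bar r>0$ and we may assume $U_1'>U_2'>U_3'$ there. The function
\[
s=\frac{U_2-U_3}{U_1-U_3}
\]
has a limit $\bar s\in(0,1)$ at $\bar r$. If $\bar s\geq1/2$ we look to the right of $\bar r$. Otherwise we look to the left and exchange the labels $1$ and $3$, which replaces $s$ with $1-s$. In both cases we obtain $\bar s\geq1/2$ and a maximal open interval $J$, with $\bar r$ as an endpoint, on which $U_1>U_2>U_3$.

We have $D(\bar r)=0$ and, by \eqref{eq:vander}, $D'>0$ on $J$. Hence the other endpoint of $J$ is neither $0$ nor $\infty$. Moreover $s'=Dr^{-c}(U_1-U_3)^{-2}$ has the sign of $r-\bar r$, so that $s>1/2$ on $J$. This means that
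\[
0<U_1-U_2<U_2-U_3\qquad\text{on }J.
\]
It follows that $U_1=U_2$ at both endpoints of $J$ and, since $U_3>0$, that $1<U_1/U_2<2$ inside. Rolle's theorem now contradicts Lemma \ref{lem:lock}.
\end{proof}

We turn to the a priori bounds. They hold for all $\beta\geq1$, uniformly in $\beta$.

\begin{lemma}\label{lem:interval}
There is $C=C(k)$ with the following property. If $U_i$ leads on $I=(a,a+\ell)$, where $0<\ell\leq a$, then
\[
U_j(a+\ell/2)\leq C\ell^{-1}\quad(j\neq i),\qquad E(a+\ell)\leq C\ell^{-4}.
\]
\end{lemma}
\begin{proof}
Let $I_p$ be the interval concentric with $I$ of length $2^{-p}\ell$. For $j\neq i$, the function $\theta=U_i/U_j>1$ satisfies
\[
-(r^cU_j^2\theta')'=b\,r^cU_j^4\theta(\theta^2-1)\geq r^cU_j^4(\theta-1)\qquad\text{on }I.
\]
Take a cut-off $\zeta\in C_0^\infty(I)$ with $\zeta=1$ on $I_1$ and $|\zeta'|\leq C/\ell$. Testing with $\zeta^4/(\theta-1)$ gives $\int r^cU_j^4\zeta^4\,dr\leq4\int r^cU_j^2\zeta^2\zeta'^2\,dr$. Hence $\int_{I_1}U_j^4\,dr\leq C\ell^{-3}$, and each of the two parts of $I_1\setminus I_2$ contains a point where $U_j\leq C/\ell$. Since $r^cU_j'$ is increasing on $I$ (Lemma \ref{lem:base}), we deduce that $U_j\leq C/\ell$ on $I_2$ and $|U_j'|\leq C/\ell^2$ on $I_3$.

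Put $\lambda=E(a+\ell)$. The definition and the monotonicity of $E$ now give
\[
2\lambda\leq U_i'^2-Q_iU_i^2-\tfrac12U_i^4+C_1\ell^{-4}\qquad\text{on }I_3.
\]
We may assume $\lambda\geq C_1\ell^{-4}$. Then
\[
-\Delta\log U_i=(U_i'/U_i)^2-Q_i\geq\lambda U_i^{-2}+\tfrac12U_i^2\qquad\text{on }I_3.
\]
In particular $\Delta(1/U_i)\geq\lambda U_i^{-3}$, and the Keller--Osserman estimate gives $U_i\geq\alpha:=\kappa\ell\sqrt\lambda$ on $I_4$. There the positive function $\chi=1+\log(U_i/\alpha)$ satisfies $-\Delta\chi\geq\frac12\alpha^2e^{2(\chi-1)}\geq\frac12\alpha^2\chi$. So $\alpha^2/2$ is at most the first Dirichlet eigenvalue of the annulus $I_4$, which is at most $C\ell^{-2}$. This gives $\lambda\leq C\ell^{-4}$.
\end{proof}

\begin{prop}\label{prop:bounds}
Let $h$ be fixed. The solutions with a pattern of length $h$, for all $\beta\geq1$, form a set that is bounded in $H^1$ and relatively compact in $X^k$. The set $\Kah_h$ is compact in $X$.
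\end{prop}
\begin{proof}
Each interval $(r/2,r)$ contains an interval of length $r/(2h)$ on which one component leads. By Lemma \ref{lem:interval}, $E(r)\leq Cr^{-4}$. Summing \eqref{eq:osc} over dyadic intervals, we obtain $|U|\leq C/r$. Hence $Q_i\geq3/4$ outside a fixed ball, and by comparison $|U|\leq Ce^{-3r/4}$ there. In particular $U$ is bounded in $L^1(\R^N)$. By \eqref{eq:poh1},
\begin{equation}\label{eq:poh}
(4-N)\int_{\R^N}|\nabla U|^2=N\int_{\R^N}|U|^2.
\end{equation}
Nash's inequality $\|U\|_{L^2}^{1+2/N}\leq C\|\nabla U\|_{L^2}\|U\|_{L^1}^{2/N}$ then bounds $U$ in $H^1$. Since $U_i\leq GU_i^3$, $H^1\subset L^6$ and $H^2\subset L^\infty$, also $\sup|U|$ is bounded. Thus $E(0)\leq C$, and \eqref{eq:osc} gives equicontinuity. This proves the first statement.

The same argument, with Lemma \ref{lem:interval} applied to $|W|$ between its zeros, shows that $\Kah_h$ is relatively compact. It is closed because its elements satisfy $W(0)>\sqrt2$, have simple zeros, and do not vanish on any half line where $|W|<1$.
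\end{proof}

Let $\Sigma_\sigma(\beta)$ be the set of the solutions with pattern $\sigma$.

\begin{coro}\label{coro:const}
The set $\{(\beta,U):\beta\geq\beta^*,\ U\in\Sigma_\sigma(\beta)\}$ is relatively open in $\{(\beta,U):\beta\geq\beta^*,\ T_\beta U=U\}$, and its part over any compact interval of $\beta$ is compact. Hence $\ind(T_\beta,\Sigma_\sigma(\beta))$ does not depend on $\beta\geq\beta^*$.
\end{coro}
\begin{proof}
Fixed points close to a solution $U$ are solutions, and they are close to $U$ in $C^1_{\rm loc}$. By Proposition \ref{prop:triple}, exactly two components attain the maximum at each $r_l$. By Lemma \ref{lem:base} they cross transversally, and no crossing can enter from $0$ or from infinity. Thus the pattern is locally constant. A limit of solutions is a solution, since $\max U_i\geq1$ for each $i$. We conclude by Proposition \ref{prop:bounds} and the homotopy invariance of the index.
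\end{proof}

\section{Estimates for a fixed pattern and $\beta$ large}

In this section we show that the index in Corollary \ref{coro:const} is odd. Given $\beta_n\to+\infty$, we call a sequence of functions \emph{negligible} on a set if it is bounded there by $Ce^{-\kappa\sqrt{\beta_n}}$. We use two elementary facts on uniformly bounded sequences $v_n\geq0$.
\begin{itemize}
\item[(A)] If $\Delta v_n\geq\kappa\beta_nv_n-g_n$ in an open set, with $g_n$ negligible, then $v_n$ is negligible on compact subsets.
\item[(B)] If $\Delta v_n\geq-C$ on $(0,\infty)$, then $v_n$ is locally equi-Lipschitz there. If moreover $v_n\to v$ and $\rho_n\to\rho>0$, all the limit points of $v_n'(\rho_n)$ lie in $[v'(\rho-),v'(\rho+)]$.
\end{itemize}
The first follows from exponential barriers. The second is proved as for convex functions, since $r^cv_n'+Cr^N$ is nondecreasing.

The next lemma identifies the limits; for two components the limit equation is known from \cite{ww,dwz}. What we need in addition is that no pulse is lost or created in the limit.

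\begin{lemma}\label{lem:limit}
Let $\beta_n\to+\infty$, and let corresponding solutions $U^n$ converge to $u$ in $X^k$. Then $u=W^\tau$ for some $h$, some $W\in\Kah_h$ and some pattern $\tau$ of length $h$. Moreover $U^n$ has pattern $\tau$ for $n$ large.
\end{lemma}
\begin{proof}
Integrating the equations we get $\beta_n\int U_i^n(U_j^n)^2\leq C$, so $u_iu_j=0$ for $i\neq j$. By (A), on compact subsets of $\{u_i>0\}$ the other components are negligible. Thus $w=\sum_iu_i$ solves $-\Delta w+w=w^3$ where it is positive. Each connected component of $\{w>0\}$ contains a point where $w\geq1$, so there are finitely many of them. Also $w(0)\geq\sqrt2$.

By (B) the energies $E_n$ are locally equi-Lipschitz on $(0,\infty)$, and a subsequence converges to a continuous function $\bar E$. Again by (B), $\bar E=\frac12w'^2-\frac12w^2+\frac14w^4$ on $\{w>0\}$, and $\bar E\leq0$ in the interior of $\{w=0\}$. At a zero endpoint of a component of $\{w>0\}$ the slope of $w$ is not zero, by uniqueness for the Cauchy problem, so $\bar E>0$ there. Hence $\{w=0\}$ is finite, and $|w'|$ is continuous across it. Therefore $w=|W|$, with $W\in\Kah_h$ for some $h$.

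Let $z$ be a zero of $W$, with $w=u_i$ on its left and $w=u_j$ on its right. Take a small compact interval $J$ centered at $z$, on which $w<1$, $W'\neq0$ and $\bar E>w^4/4$. For $n$ large,
\begin{equation}\label{eq:speed}
|(U^n)'|\geq\kappa\qquad\text{on }J.
\end{equation}
For $p\notin\{i,j\}$, the component $U_p^n$ is subharmonic on $J$ and negligible at its endpoints. So it is negligible on $J$, and $(U^n_p)'\to0$ uniformly on $J$ by (B). If $i=j$, then $U_i^n$ has an interior minimum in $J$, against \eqref{eq:speed}. Thus $i\neq j$. Since no $u_p$ vanishes identically, $u=W^\tau$ for a pattern $\tau$.

By (B), $(U_i^n)'\leq o(1)$ and $(U_j^n)'\geq-o(1)$ on $J$. With \eqref{eq:speed} this gives $(U_j^n-U_i^n)'>0$, so these two components cross exactly once in $J$. To see that no other component leads in $J$, it is enough to show that $|U^n|\geq\beta_n^{-1/2}$ there. Suppose this fails at $\rho_n\in J$. For $|r-\rho_n|\leq\beta_n^{-1/3}$ we then have $|U^n|\leq C\beta_n^{-1/3}$ and, by the equations, $|(U^n)''|\leq C$. By \eqref{eq:speed}, at one end of this interval some component is at most
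\[
\beta_n^{-1/2}-\kappa\beta_n^{-1/3}+C\beta_n^{-2/3},
\]
which is negative for $n$ large, a contradiction.

On compact subsets of $\{w>0\}$ the leading component is determined by uniform convergence. Finally let $i=\tau(h)$, and let $0<w<1/2$ on $[R,\infty)$. For $j\neq i$, the function $U_j^n$ is subharmonic, hence negligible, on $[R,\infty)$. So the coefficient in the equation \eqref{eq:diff} for $U_i^n-U_j^n$ is positive there, and $U_i^n>U_j^n$ on $[R,\infty)$.
\end{proof}

\begin{lemma}\label{lem:scalar}
The set $\Kah_h$ is finite. Each $W\in\Kah_h$ is an isolated fixed point of $v\mapsto Gv^3$ in $X$ and, denoting its index by $\iota(W)$, the sum $\sum_{W\in\Kah_h}\iota(W)$ is odd.
\end{lemma}
\begin{proof}
Let $W=v_\alpha\in\Kah_h$. We take $h$ odd; for $h$ even one reverses the signs beyond the last zero. Choose $R$ such that $0<W<1/4$ and $W'<0$ on $[R,\infty)$, and a nonzero $\varphi\in C_0^\infty(R,R+1)$ with $\varphi\geq0$. Consider the equations
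\begin{equation}\label{eq:curve}
v-Gv^3=s\,G\varphi,\qquad v(0)=a,
\end{equation}
in the unknown $(v,s)\in X\times\R$. The linearization at $(W,0)$ is Fredholm of index zero. If $(\xi,s)$ is in its kernel, then $\xi=0$ on $[0,R]$ and $\Delta\xi=(1-3W^2)\xi-s\varphi$. Such a $\xi$ can decay only if $s=0$, and then $\xi=0$. Therefore the solutions of \eqref{eq:curve} near $(W,0)$ form an analytic curve $(W_a,s(a))$. For $a$ near $\alpha$ we have $W_a=v_a$ on $[0,R]$ and, by the maximum principle, $0<W_a<1/2$ on $[R,\infty)$.

If $s(a)=0$, then $v_a=W_a\in\Kah_h$. Otherwise $d=v_a-W_a$ solves
\[
\Delta d=(1-v_a^2-v_aW_a-W_a^2)\,d+s(a)\varphi,\qquad d(R)=d'(R)=0.
\]
As long as $|v_a|\leq1/2$ the coefficient is at least $1/4$. Hence $d$ keeps the sign of $s(a)$ and grows in modulus until $|v_a|$ reaches $1/2$. If $s(a)<0$, then $v_a$ reaches $-1/2$, and $\Zah(a)\geq h$. If $s(a)>0$, then $v_a$ passes through a local minimum with value in $(0,1/2)$. From there on its energy is negative, so $\Zah(a)=h-1$ and $v_a$ does not tend to $0$. Thus, for $a$ near $\alpha$,
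\[
v_a\in\Kah_h\iff s(a)=0,\qquad\qquad\Zah(a)\geq h\iff s(a)<0.
\]
By analyticity, the accumulation points of the compact set $\mathcal A=\{W(0):W\in\Kah_h\}$ form an open set. So there are none: $\mathcal A$ is finite, and $W$ is isolated.

For small $\ep\neq0$, the solutions of $v-Gv^3=\ep G\varphi$ near $W$ are the $W_a$ with $s(a)=\ep$. They are nondegenerate, since $s'(a)\neq0$. Hence $\iota(W)$ is odd if and only if $s$ changes sign at $\alpha$, that is, if and only if the characteristic function of $\{\Zah\geq h\}$ takes different values on the two sides of $\alpha$. By Proposition \ref{prop:shoot}, this function is locally constant outside $\mathcal A$, and it equals $0$ near $0$ and $1$ near infinity. So it changes value an odd number of times.
\end{proof}

Fix a pattern $\sigma$ of length $h$. By Proposition \ref{prop:bounds} and Lemmas \ref{lem:limit} and \ref{lem:scalar}, for $\beta$ large $\Sigma_\sigma(\beta)$ is a disjoint union of compact, possibly empty, sets $\Sigma_W(\beta)$, $W\in\Kah_h$. The elements of $\Sigma_W(\beta)$ tend to $W^\sigma$ as $\beta\to+\infty$.

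\begin{prop}\label{prop:index}
For $\beta$ large, $\ind(T_\beta,\Sigma_W(\beta))=\iota(W)$.
\end{prop}
\begin{proof}
As in \cite{tv}, we treat each pulse as a separate unknown. Choose $\delta>0$ such that the intervals $Z_l=[z_l-3\delta,z_l+3\delta]$ are disjoint and contained in $(0,\infty)$. Let $\Omega_l(s)$ be the open $s$-neighborhood of the support of $w_l$. Since $\sigma(l+1)\neq\sigma(l)$, we can choose intervals $J_l\supset\Omega_l(3\delta)$ such that, for each $i$, those with $\sigma(l)=i$ form a partition of $[0,\infty)$. For $u\in X^h$ and $v\in X$ put $\nu_l=(-1)^{l-1}$ and
\begin{gather*}
(Su)_i=\sum_{\sigma(l)=i}u_l,\qquad\Lambda u=\sum_l\nu_lu_l,\qquad g_l(v)=\mathbf 1_{\Omega_l(\delta)}\left((\nu_lv)^+\right)^3,\\
a_l^0=\sum_{j\neq\sigma(l)}(Su)_j^2,\qquad f_l^0=\mathbf 1_{J_l}\big((Su)_{\sigma(l)}^+\big)^3,\\
a_l^1=\frac12\Big(\sum_{p-l\text{ odd}}u_p^+\Big)\Big(\sum_pu_p^+\Big),\qquad f_l^1=g_l(\Lambda u).
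\end{gather*}
For $t\in[0,1]$ let $a_l^t=(1-t)a_l^0+ta_l^1$ and $f_l^t=(1-t)f_l^0+tf_l^1$, and define
\[
R_t:X^h\to X^h,\qquad R_t(u)_l=G_{\beta a_l^t}f_l^t.
\]
Let $B$ be the open ball of radius $\ep$ around $\mathbf w=(w_1,\dots,w_h)$. Here $\ep$ is small, depending only on $W$ and $\delta$.

\emph{Step 1: if $\beta_n\to+\infty$, $t_n\in[0,1]$ and $u^n=R_{t_n}(u^n)\in\overline B$, then $u^n\to\mathbf w$.} We pass freely to subsequences and drop the index $n$. We have $u_l\geq0$, hence $a_l^t\geq\frac12u_{l\pm1}^2$.

Let $M$ be the maximum over $l$ of the supremum of $u_l$ outside $\Omega_l(2\delta)$; then $M\leq\ep$. Outside $\Omega_l(\delta)$ we have $u_l\leq\ep$ and
\[
f_l^t\leq(u_l+hM)^3\leq\frac12u_l+\frac14M.
\]
There $v=(u_l-M/2)^+$ satisfies $\Delta v\geq\beta a_l^tv$. On $\Omega_l(3\delta)\setminus\Omega_l(\delta)$ an adjacent pulse is bounded below, so $a_l^t\geq\kappa$. By (A), $v$ is negligible on $\partial\Omega_l(2\delta)$, and then outside $\Omega_l(2\delta)$ by the maximum principle. Hence $M/2$ is negligible. We have shown that each $u_l$ is negligible outside $\Omega_l(2\delta)$. In particular $f_l^t\leq Cu_l$ up to a negligible term.

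By \eqref{eq:green} and (B), and since $\Delta u_1$ is bounded near the origin, $u$ converges in $X^h$ to some $\bar u$. From $\beta\int a_l^tu_l\leq C$ we get $\bar u_l\bar u_{l+1}=0$. Thus $\{\bar u_l>0\}\subset\Omega_l(\delta)$. By (A), on compact subsets of $\{\bar u_l>0\}$ all the other pulses are negligible, so $\bar u_l$ solves $-\Delta v+v=v^3$ in this set. Each connected component of the set contains a point where $\bar u_l\geq1$. On the other hand, $\bar u_l>0$ on the smallest interval containing $\{w_l\geq1/2\}$. Therefore $\{\bar u_l>0\}$ is an interval. For $l=1$ it contains $0$. For $l=h$ it is unbounded, because $\bar u_h\geq0$ solves the scalar equation for $r>z_{h-1}+2\delta$.

It remains to match consecutive pulses. On $Z_l$ put $x=u_l+u_{l+1}$, $y=u_l-u_{l+1}$ and $P=u_lu_{l+1}=(x^2-y^2)/4$. Up to negligible terms,
\[
a_l^tu_l=P\left[(1-t)u_{l+1}+\tfrac t2x\right],\qquad a_{l+1}^tu_{l+1}=P\left[(1-t)u_l+\tfrac t2x\right].
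\]
Since $x'$ and $y'$ are bounded, we obtain $x''=\beta Px+O(1)$ and $y''=-(1-t)\beta Py+O(1)$. It follows that
\[
y'^2+(1-t)\left(x'^2-2\beta P^2\right)
\]
has a uniformly bounded derivative on $Z_l$, and so it has a continuous limit. Let $\bar t=\lim t_n$. The limit equals $(2-\bar t)\bar u_l'^2$ where $\bar u_l>0$, it equals $(2-\bar t)\bar u_{l+1}'^2$ where $\bar u_{l+1}>0$, and it is nonpositive in any gap between these two intervals. The slopes at the endpoints are not zero. Hence there is no gap, and the two slopes are opposite. So $\Lambda\bar u$ solves \eqref{eq:sing}. As $W$ is isolated, $\Lambda\bar u=W$, and $\bar u=\mathbf w$.

Consequently, for $\beta$ large, the index of $R_t$ on $B$ is defined and does not depend on $t$.

\emph{Step 2: the index of $R_0$ on $B$ is $\ind(T_\beta,\Sigma_W(\beta))$.} We have $R_0=\Theta\circ S$ and $T_\beta=S\circ\Theta$, where
\[
\Theta(U)_l=G_{\beta\sum_{j\neq\sigma(l)}U_j^2}\left[\mathbf 1_{J_l}(U_{\sigma(l)}^+)^3\right].
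\]
By commutativity, it is enough to check that, for $\beta$ large, $\Theta$ maps $\Sigma_W(\beta)$ onto the set of the fixed points of $R_0$ in $B$. If $u$ is such a fixed point, then $Su\in\Sigma_W(\beta)$ by Step 1 and Lemma \ref{lem:limit}. Conversely, let $U\in\Sigma_W(\beta)$, $u=\Theta(U)$ and $\beta\to+\infty$. Outside $J_l$ the function $u_l$ is subharmonic, and $0\leq u_l\leq U_{\sigma(l)}\to0$ on $\partial J_l$. So $u_l\to0$ uniformly outside $J_l$. Since $Su=U\to W^\sigma$, we get $u\to\mathbf w$ uniformly, and then in $X^h$ by \eqref{eq:green}.

\emph{Step 3: the index of $R_1$ on $B$ is $\iota(W)$.} Let $g=\sum_l\nu_lg_l$, and let $B'\subset X$ be the ball of radius $2h\ep$ around $W$. For $v\in\overline{B'}$ we have $g(v)=v^3$, except at the radii $r>z_{h-1}+\delta$ where $-2h\ep\leq\nu_hv<0$; there $g(v)=0$. By the maximum principle, a fixed point in $\overline{B'}$ of $v\mapsto G[(1-s)g(v)+sv^3]$, $s\in[0,1]$, has no such radii. Hence it equals $W$, and $Gg$ has index $\iota(W)$ on $B'$.

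Put $F(v,u)_l=G_{\beta a_l^1(u)}g_l(v)$, so that $R_1(u)=F(\Lambda u,u)$. For $u\geq0$ we have $\sum_l\nu_la_l^1u_l=0$. Therefore
\[
u=F(v,u)\quad\implies\quad\Lambda u=Gg(v).
\]
It follows that the maps
\[
\Gamma_s(v,u)=\big((1-s)\Lambda F(v,u)+sGg(v),\ F(v,u)\big),\qquad s\in[0,1],
\]
all have the same fixed points in $\overline{B'}\times X^h$, namely the pairs $(W,u)$ with $u=F(W,u)$.

We claim that such $u$ tend to $\mathbf w$ as $\beta\to+\infty$. Indeed $g_l(W)=w_l^3$ and $0\leq u_l\leq Gw_l^3$. Let $u_{\rm o}$ and $u_{\rm e}$ be the sums of the odd and of the even pulses. By (B) and the bound $\beta\int a_l^1u_l\leq C$, the product $u_{\rm o}u_{\rm e}$ tends to $0$ locally uniformly in $(0,\infty)$. As $u_{\rm o}-u_{\rm e}=W$, all the pulses tend to $0$ at the zeros of $W$. Outside the support of $w_l$ the function $u_l$ is subharmonic, so it tends to $0$ uniformly there. Now $\Lambda u=W$ proves the claim.

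Thus, for $\beta$ large, $u\mapsto(\Lambda u,u)$ maps the fixed points of $R_1$ in $B$ onto those of $\Gamma_0$ in $B'\times X^h$. By commutativity the two indices agree, and they equal that of $\Gamma_1$. Since $F$ is bounded on $B'\times X^h$, we can finally deform $\Gamma_1$ into $(v,u)\mapsto(Gg(v),0)$, whose index is $\iota(W)$.
\end{proof}

\section{Proof of the main results}

\begin{proof}[Proof of Theorem \ref{teo:main}]
By Proposition \ref{prop:index} and Lemma \ref{lem:scalar}, $\ind(T_\beta,\Sigma_\sigma(\beta))$ is odd for $\beta$ large. By Corollary \ref{coro:const} it is odd for every $\beta\geq\beta^*$, so $\Sigma_\sigma(\beta)\neq\emptyset$. By the Leray--Schauder continuation principle, the set considered in Corollary \ref{coro:const} has a noncompact connected component that meets $\{\beta=\beta^*\}$. By the same corollary, $\beta$ is unbounded on it.
\end{proof}

\begin{proof}[Proof of Theorem \ref{teo:main2}]
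Convergence in $X^k$ follows from Proposition \ref{prop:bounds} and Lemma \ref{lem:limit}. It implies strong convergence in $L^2$ and weak convergence in $H^1$. Identity \eqref{eq:poh} holds both for $U^n$ and for $W$, so the $H^1$ norms converge too.
\end{proof}

\begin{proof}[Proof of Theorem \ref{teo:main3}]
Assume that there are $\beta_n\geq1$, $\beta_n\to1$, and solutions $U^n$ whose pattern begins with $1,3$ followed by $n$ pairs $1,2$. Let $r_l^n$ be the corresponding radii, and $A_n=U_1^n(0)=\max_iU_i^n(0)$. The function $U_1^n-U_2^n$ vanishes at $r_3^n,\dots,r_{2n+1}^n$.

\emph{Step 1: $A_n\to\infty$.} Suppose that $A_n$ is bounded along a subsequence. Then $E_n$ is bounded. By \eqref{eq:osc} and the equations, $U^n$ is bounded in $C^1[0,1]$. Integrating \eqref{eq:poh2} we obtain
\[
\int_1^\infty\left(|(U^n)'|^2+|U^n|^2\right)dr\leq C.
\]
So $U^n$ is uniformly bounded, and the set $\{2b|U^n|^2\geq1\}$ is covered by a bounded number of unit intervals. By \eqref{eq:diff}, the intervals between consecutive zeros of $U_1^n-U_2^n$ have length at least $\kappa$, and each of them meets this set. Hence their number is bounded, a contradiction.

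\emph{Step 2: blow-up.} By \eqref{eq:osc}, the functions $A_n^{-1}U^n(r/A_n)$ are locally bounded. A subsequence converges in $C^2_{\rm loc}$ to some $u\geq0$ such that
\begin{gather*}
\Delta u_i=(|u|^2-2u_i^2)u_i,\qquad u_1(0)=\max_iu_i(0)=1,\\
\bar E:=\frac12|u'|^2+\frac12\sum_iu_i^4-\frac14|u|^4\geq0.
\end{gather*}
Here \eqref{eq:osc} holds with $\bar E$, and \eqref{eq:poh1} holds without the term $N|U|^2$.

We claim that $u_1(0)\neq u_2(0)$. Since $U_1^n$ leads on $[0,r_1^n)$ and $U_3^n\geq U_2^n$ at $r_1^n$, Lemma \ref{lem:three} shows that $U_2^n(0)<U_3^n(0)$. So $u_2(0)=1$ would give $|u(0)|^2\geq3$. But then $4\bar E(0)\leq|u(0)|^2(2-|u(0)|^2)<0$. This proves the claim. As a consequence the zeros of $u_1-u_2$ are simple, and $A_nr_{2n+1}^n\to\infty$.

Next, $r|u|$ is unbounded. Otherwise $|u'|\leq Cr^{-2}$ by elliptic estimates, and the Pohozaev identity gives $u'\equiv0$, hence $u\equiv0$.

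Finally, $A_nr_3^n$ is bounded. Otherwise, along a subsequence, a fixed rescaled component $i$ leads on intervals $(R,R_n)$ with $R_n\to\infty$. The estimates of Lemma \ref{lem:interval} are scale invariant. They give $\bar E\leq Cr^{-4}$, and $u_j\leq C/r$ for $j\neq i$, when $r$ is large. By \eqref{eq:osc}, $u$ has a limit at infinity and $|u-u(\infty)|\leq C/r$. The equation for $u_i$ forces $u(\infty)=0$. Thus $r|u|$ is bounded, which we have excluded.

\emph{Step 3: a superharmonic combination.} For $4\leq l\leq2n+1$, one of $U_1^n,U_2^n$ leads on $(r_{l-1}^n,r_l^n)$, and the two are equal at the endpoints. By Lemma \ref{lem:three}, no other component exceeds the smaller of the two in this interval. Hence, for some $R$,
\[
u_j\leq\min\{u_1,u_2\}\qquad\text{on }[R,\infty),\quad j\geq3.
\]
There $\Delta u_j\geq u_j^3$. The Keller--Osserman estimate and the monotonicity of $r^cu_j'$ give $u_j\leq C/r$ and $|u_j'|\leq C/r^2$ for large $r$. For $j\geq4$, the function $u_j$ never leads, so it is subharmonic in $\R^N$ and vanishes identically. Put
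\[
x=u_1+u_2,\quad y=u_1-u_2,\quad z=u_3,\quad\Phi=x-2z,\quad\omega=\sqrt{x^2-z^2}.
\]
On $(R,\infty)$ we have $\Delta x=(z^2-y^2)x$, $\Delta y=-\omega^2y$ and $\Phi\geq|y|$. Both $xz$ and $2z^2$ are at most $u_1^2+u_2^2$, and therefore
\[
-\Delta\Phi=xy^2+z\left[2(u_1^2+u_2^2)-xz-2z^2\right]\geq xy^2.
\]
So $\Phi$ is positive and superharmonic. This means that $r\Phi$ is concave in $r$ if $N=3$, and that $\Phi$ is concave in $\log r$ if $N=2$. In both cases $r\Phi$ is nondecreasing, $|\Phi'|\leq C\Phi/r$ for large $r$, and
\begin{equation}\label{eq:finite}
\int_{2R}^\infty r|\Delta\Phi|\,dr<\infty.
\end{equation}
Since $r|u|$ is unbounded, $r\Phi\to\infty$. Hence $z=o(\Phi)$ and $\omega=\sqrt{(\Phi+z)(\Phi+3z)}\sim\Phi$.

\emph{Step 4: conclusion.} Let $p=c/r+\omega'/\omega$. The functions $r^c\Phi'$ and $r^cz'$ are monotone. So, for $\rho$ large, the supremum of $|p|$ and the total variation of $p$ on $[\rho,2\rho]$ are $O(1/\rho)$. We introduce Pr\"ufer coordinates $y=a\sin\phi$, $y'=\omega a\cos\phi$, with $a>0$, and we put $I=r^c\omega a^2$. Then
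\[
\phi'=\omega+\tfrac12p\sin2\phi,\qquad(\log I)'=-p\cos2\phi.
\]
Thus $\cos2\phi=(\sin2\phi)'/(2\omega)+O(|p|/\omega)$. Integrating by parts, we find
\[
\int_\rho^{2\rho}\cos2\phi\,dr=o(\rho),\qquad\qquad
\Big|\log\frac{I(r)}{I(\rho)}\Big|\leq\frac C{\rho\,\omega(\rho)}\quad\text{for }r\in[\rho,2\rho].
\]
Since $\rho\,\omega(\rho)\to\infty$, we have $I(\rho)=\rho^{o(1)}$. Using $x\geq\omega$ and $c\leq2$, we also obtain, for $\rho$ large,
\begin{equation}\label{eq:last}
\kappa I(\rho)\leq\int_\rho^{2\rho}r\,xy^2\,dr\leq\int_\rho^{2\rho}r|\Delta\Phi|\,dr\leq C\omega(\rho).
\end{equation}
So $\omega(\rho)\geq\rho^{-1/2}$ eventually, and $1/(\rho\,\omega(\rho))$ is summable over the dyadic values of $\rho$. Therefore $I$ is bounded away from zero. Then \eqref{eq:last} contradicts \eqref{eq:finite}.
\end{proof}

\begin{rem}\label{rem:finale}
There are at least $(k-1)^{h-k}$ patterns of length $h$, and all of them occur at each $\beta\geq\beta^*$. On the other hand, by Lemmas \ref{lem:base} and \ref{lem:three}, two components cross at most once inside each annulus $(r_{l-1},r_l)$. So each difference $U_i-U_j$ has fewer than $2h$ zeros. For fixed $k\geq3$, the numbers of zeros of the differences can thus be assigned in only polynomially many ways in $h$, and exponentially many of our solutions share the same ones.

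The assumption $\beta\geq\beta^*$ enters only through Proposition \ref{prop:triple}. For $k=2$ that proposition is void, and the proof of Theorem \ref{teo:main} works for all $\beta\geq1$, in agreement with \cite{ww}. For $k\geq3$, let $\beta_c(N,k)$ be the infimum of the numbers $\beta_0\geq1$ such that all patterns occur for all $\beta\geq\beta_0$. We have proved that
\[
1<\beta_c(3,k)\leq\frac32,\qquad1<\beta_c(2,k)\leq4.
\]
We do not expect the upper bounds to be sharp, and the exact values remain open.
\end{rem}

\end{document}
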